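# Finite size scaling in the strongly disordered two dimensional random-coupling Ising ferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is proved that finite size scaling (FSS) holds for the two-valued random-coupling Ising ferromagnet on the square lattice in the limit of strong disorder. All averaged moments of the rescaled magnetization, Binder's ratio and ξ_L/L converge to continuous functions of three scaling variables. It is also proved that the form of the FSS function depends on the disorder. The susceptibility has a continuum of scaling functions, no two of which are related by metric factors, and a dimensionless ratio varies along the self-dual line. The proof uses known results on critical percolation and a new estimate: a number of heat-bath sweeps independent of the lattice size equilibrates the macroscopic connections to any given accuracy.

## I. Introduction

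Quenched impurities compete with thermal fluctuations near a critical point. The two dimensional Ising ferromagnet is the borderline case of this competition. We consider

$$\mathcal H=-\sum_{\langle xy\rangle}J_{xy}\sigma_x\sigma_y,\qquad \sigma_x=\pm1,$$

with independent couplings equal to 1 (strong) with probability p and to J′ ∈ [0,1) (weak) otherwise. Put K = β and K′ = βJ′. For p = 1/2 the model is self-dual when tanh K′ = e^{−2K}. We write β_c for this value of β, and t = (β_c − β)/β_c.

Field theory predicts the pure exponents with logarithmic corrections, in particular ξ ∼ t^{−1}(1 + C|ln t|)^{1/2} [2]. Kim [1] tested this by simulation. He reported that FSS holds, and that at strong disorder the FSS functions and Binder's ratio depend on J′. He took this as evidence for continuously varying exponents. Later simulations of diluted models favour the logarithmic scenario [3].

Rigorous results valid at strong disorder have been inequalities, such as ν ≥ 1 [4], or qualitative statements at the self-dual point [5]. Finer results concern weak disorder. Mahfouf, and Avérous and Mahfouf [6], treat disorder that vanishes with the mesh. Recent preprints [7] obtain SLE limits for small fixed disorder.

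At the opposite end the model approaches critical percolation. For dilute magnets, a crossover scaling form near this point was postulated by Stauffer and Lubensky, and its exponent was derived by Wallace and Young and by Coniglio [8]. The closest rigorous work is that of Aizenman, Chayes, Chayes and Newman [9], who bound the model between two independent percolation models. In the scaling window these two bounds stay a finite distance apart, so they do not give a scaling function. Garban, Pete and Schramm [10,11] constructed the near-critical limit of percolation itself, where the perturbed bonds do not interact.

In this paper we construct the interacting limit and show that it carries a continuum of inequivalent FSS functions. To our knowledge neither statement has been proved before. The following sections formulate the scaling laws, develop the method, prove the results, and compare them with Ref. [1].

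## II. Finite Size Scaling at Strong Disorder

We work on the L × L torus. Thermal averages are written ⟨·⟩ and disorder averages E. With M(k) = Σ_x e^{ik·x}σ_x, M = M(0) and k₁ = (2π/L, 0), set

$$\chi_L=\frac{\mathbb E\langle M^2\rangle}{L^2},\qquad 
\xi_L=\frac1{2\sin(\pi/L)}\left(\frac{\mathbb E\langle M^2\rangle}{\mathbb E\langle |M(k_1)|^2\rangle}-1\right)^{1/2},\qquad 
U_L=3-\frac{\mathbb E\langle M^4\rangle}{(\mathbb E\langle M^2\rangle)^2}.$$

The normalizations come from bond percolation at p = 1/2. Let π₁(R) be the probability that a vertex is connected to distance R. Let π₄(R) be the probability that, in the box of radius R about an edge and with that edge removed, its endpoints lie in distinct clusters that both reach the boundary. Set π_j(R) = 1 for R < 2, and μ(L) = L²π₄(L). The scaling variables are

$$u=\mu(L)e^{-2K},\qquad v=\mu(L)\tanh K',\qquad w=\mu(L)\,(p-\tfrac12).$$

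Let 𝒫 be a partition of {1,…,m} into groups of even size, one for each replica. Let f be a bounded Riemann integrable function of m points of the unit torus. Define

$$\Psi^f_L(u,v,w)=\frac{1}{(L^2\pi_1(L))^{m}}\sum_{x_1,\dots,x_m}f\Big(\frac{x_1}L,\dots,\frac{x_m}L\Big)\;\mathbb E\prod_{G\in\mathcal P}\Big\langle\prod_{i\in G}\sigma_{x_i}\Big\rangle. \tag{1}$$

**Theorem 1.** As L → ∞, every Ψ_L^f converges to a continuous function, uniformly on bounded sets of u, v ≥ 0 and w ∈ ℝ. So do ξ_L/L and U_L. In particular

$$\frac{\chi_L}{L^2\pi_1(L)^2}\longrightarrow\Psi(u,v,w)>0 .$$

No smallness of u, v, w is assumed. The case v = 0 is the finite-size form of the crossover hypothesis [8]. The model of Ref. [1] is w = 0. Changing L at fixed couplings moves (u,v) along a ray of slope

$$\rho=e^{2K}\tanh K',$$

and ρ = 1 is self-dual. The FSS function on this ray is F_ρ(λ) = Ψ(λ, ρλ, 0).

**Theorem 2.**

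(a) Put y = w − u + v/2 and λ = max(u, v, |w|). There are constants Ψ₀, Ψ₁, Γ > 0 and Ψ₂ such that, as λ → 0,

$$\Psi=\Psi_0+\Psi_1y+\Psi_2y^2+\Gamma\,(2u^2+4uv+v^2)+O(\lambda^3). \tag{2}$$

(b) If ρ ≠ ρ′ lie in [0,2), there are no constants A, B > 0 with F_{ρ′}(λ) ≡ A F_ρ(Bλ).

(c) On the self-dual line u = v = λ, w = 0, let R_δ(λ) be the limiting fraction of χ_L contributed by pairs of spins at distance at most δL. Then R_δ′(0) > 0 for all small δ.

Ref. [1] normalizes by the infinite volume susceptibility χ_∞ and second moment length ξ_∞. For that scheme we obtain the following.

**Corollary.** Let p = 1/2, K → ∞ and e^{2K} tanh K′ → ρ ∈ [0, 1/2). Choose L_* with μ(L_*)e^{−2K} → 1. Then ξ_∞/L_* has a finite positive limit, and the curve

$$s\mapsto\big(\xi_L/L,\ \xi_L/\xi_\infty,\ \chi_L/\chi_\infty\big),\qquad L=\lfloor sL_*\rfloor,\quad s>0,$$

converges. Different values of ρ give different limit curves.

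## III. The Construction

Distances are in the maximum norm, and an edge is located at its midpoint. Let ω be the percolation configuration in which the strong bonds are open.

Given an edge set S, a configuration is *compatible* if it agrees with ω off S. An annulus has *one arm for S* if some compatible configuration crosses it. It has *four arms for S* if some compatible configuration has two distinct clusters of the annulus that cross it.

An edge is *R-important for S* if some compatible configuration realizes the event defining π₄(R) around it. This property increases with S and does not depend on whether the edge itself belongs to S. For R < 2 every edge is R-important.

### A. Facts about percolation

**(P1) Arm estimates** [12]. For p = 1/2 and S = ∅, the probability of j arms between radii r and R is comparable to π_j(R)/π_j(r), for j = 1, 4. For some κ ∈ (0,1),

$$\frac{\pi_1(R)}{\pi_1(r)}\ge c\Big(\frac rR\Big)^{1/2},\qquad c\Big(\frac rR\Big)^{2-\kappa}\le\frac{\pi_4(R)}{\pi_4(r)}\le C\Big(\frac rR\Big)^{c}.$$

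Thus μ(r) ≤ C(r/R)^κ μ(R). Arms can be separated and extended through prescribed macroscopic corridors at constant cost in probability.

**(P2) Stability.** Let S be an independent Bernoulli set of density ε, and suppose ε and |p − 1/2| are at most Λ₀/μ(L). On scales up to L, the probability of j arms for S is at most C(Λ₀)π_j(R)/π_j(r). The usual box-crossing and one-arm lower bounds hold for ω∖S and ω∪S.

The one-arm and crossing statements are Kesten's [12]. The four-arm statement is Lemma 8.4 of Ref. [11], written there for the triangular lattice. We recall its argument, which needs only (P1).

Absorb p − 1/2 into S, and let P(r,R) be the four-arm probability. Suppose a compatible configuration has four arms from r to R, while ω has none from 4r to R/4. Undo the changes in the smaller annulus one at a time. Some edge of S, at a distance in [s,2s] with s dyadic, destroys the arms, and it is then s/4-important. By independence,

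$$P(r,R)\le C\frac{\pi_4(R)}{\pi_4(r)}+C\varepsilon\sum_{2r\le s\le R/4} s^2P(2,s/4)\,P(r,s/2)\,P(4s,R).$$

Since εΣ_{s≤R} μ(s) ≤ CΛ₀(R/L)^κ, induction over dyadic radii (increasing R, then decreasing r) gives the bound when R/L is small. The remaining scales cost a constant.

**(P3) Loss of memory.** Let p = 1/2. From a box of radius R remove a concentric hole of radius r. The *trace* is the partition of the outer boundary into clusters, with those touching the hole marked. Condition on j arms from the hole to the boundary, with j = 1 or 4. Then the law of the trace is within C(r/R)^c in total variation of its law when the hole is a single vertex (j = 1) or edge (j = 4).

This is the coupling of Ref. [10], Secs. 3 and 5, under which the two configurations agree outside a common open circuit or a common circuit of four faces. It is written for the triangular lattice but uses only box crossings and separation of arms. For these arguments on ℤ² see Ref. [13].

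**(P4) Critical scaling limit.** Let p = 1/2. Fix finitely many polygonal domains in the unit torus and scale them by L. The joint law of the events that given boundary arcs are connected inside these domains converges.

In the plane this follows from the recently proved convergence of square-lattice percolation to CLE₆ [14]. The loops determine the crossings of quadrilaterals, and finite combinations of these approximate the connection events (Ref. [10], Sec. 2). The statement passes to the torus by the gluing theorem of Schramm and Smirnov [15], which holds on ℤ². By that theorem, each crossing is determined, up to arbitrarily small probability and uniformly in the mesh, by finitely many crossings that avoid the boundary of the fundamental square.

Only (P4) rests on Ref. [14]. Without it, the proofs below give Theorems 1 and 2 along a subsequence of any sequence of sizes.

### B. A many-point bound

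Let X = (x₁,…,x_m) be vertices, called *terminals*, with m = 0 or m ≥ 2. Let d_i be the distance from x_i to the nearest other terminal. Let Q be a square of side ℓ, where 1 ≤ ℓ ≤ L and all d_i ≤ ℓ.

For a set A of edges in Q, let ℰ(X,A) be the event that, for S ∪ A,

- each x_i has an arm to distance d_i/16, and
- each e ∈ A is min(ℓ, dist(e,X))/16-important.

**Lemma 1.** In the setting of (P2), with C = C(m, Λ₀),

$$\sum_{|A|=k}\mathbb P(\mathcal E(X,A))\le C^{k+1}(k!)^{-\kappa/2}\mu(\ell)^k\prod_i\pi_1(d_i). \tag{3}$$

If the sum is restricted to sets in which some edge lies within δℓ of another point of A ∪ X, the bound gains a factor C_k δ^κ.

*Proof.* The counting is in the spirit of Kiss [16]. Let r run down the powers of two, from the largest not exceeding ℓ to 1/2. Choose N_r ⊃ N_{2r} to be a maximal subset of A whose points are at distance at least r from each other and from X. Then N_{1/2} = A.

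Let r_e be the largest r with e ∈ N_r, and put r_{x_i} = d_i. Distinct points of A ∪ X satisfy

$$|z-z'|\ge\min(r_z,r_{z'}). \tag{4}$$

Around each z consider the annuli (r,2r) with r dyadic and 4 ≤ r ≤ r_z/32. Call one *spoiled* if a point of A ∪ X lies at a distance in [r/2, 4r] from z.

Unspoiled annuli contain no edge of A, and those with different centres are disjoint. Indeed, suppose (z,r) meets (z′,r′) with r′ ≤ r. Then r − 2r′ ≤ |z − z′| ≤ 4r. Hence |z − z′| < r/2 and r′ > r/4, which contradicts (4).

At most 5k annuli are spoiled. To see this, let (z,r) be spoiled. Every terminal other than z is at distance at least 32r from z. By maximality there is therefore an e ∈ N_{r/4} with e ≠ z and |e − z| ≤ 5r. By (4), r/4 ≤ r_e ≤ 5r. A given e thus serves at most five values of r and, again by (4), at most one centre for each.

Merge consecutive unspoiled annuli into at most 6k + m annuli. Independence, (P1) and (P2) give

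$$\mathbb P(\mathcal E)\le C^{k+1}\prod_i\pi_1(d_i)\prod_{e\in A}\pi_4(r_e). \tag{5}$$

Given N_{2r}, the points of N_r∖N_{2r} lie among at most ν_r = C min(kr², ℓ²) edges. Therefore

$$\sum_{|A|=k}\prod_{e\in A}\pi_4(r_e)\le\frac1{k!}\Big(\sum_r\nu_r\pi_4(r)\Big)^k .$$

By (P1),

$$\sum_r\nu_r\pi_4(r)\le C\mu(\ell)\sum_r\min\{k(r/\ell)^\kappa,(\ell/r)^{2-\kappa}\}\le C\mu(\ell)\,k^{1-\kappa/2}.$$

This proves (3). In the restricted sum some r_e is at most δℓ, so one of the k factors gains C_k δ^κ. ∎

We also need

$$(L^2\pi_1(L))^{-m}\sum_X\prod_i\pi_1(d_i)\le C, \tag{6}$$

where the terms with some d_i ≤ δL contribute O(δ) for L ≥ 1/δ. To prove this, join each terminal to its nearest neighbour, breaking ties by a fixed order on pairs. The result is a forest in which each pair is used at most twice. By (P1) a pair at distance d costs at most CL/(1+d). Summing over the leaves successively gives both claims.

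### C. Heat-bath sweeps

In the Fortuin–Kasteleyn representation, ⟨∏_{i∈G} σ_{x_i}⟩ is the probability that every cluster contains an even number of these terminals. The heat-bath update opens an edge e with probability 1 − e^{−2K_e} if its endpoints are connected off e, and with probability tanh K_e otherwise. It preserves the equilibrium measure.

Take Λ ≥ 2 max(u, v, |w|) in a fixed bounded range, and put ε = Λ/μ(L). An update yields a value different from ω_e with probability at most ε. We may therefore realize it as follows. With probability 1 − ε the edge is set to ω_e. Otherwise the edge is *soft*, and a fresh uniform variable decides its value with the appropriate conditional probability.

A *sweep* updates every edge once, in uniformly random order. We perform independent sweeps numbered n, n−1, …, 0, so that sweep 0 is the last. Let S_j be the soft set of sweep j. After sweep j the configuration is compatible with S_j. During sweep j−1 it is compatible with S_{j−1} ∪ S_j.

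Let H(ω,S) be the multigraph with edge set S whose vertices are the clusters of ω∖S. Its *blocks* are the classes of the equivalence relation "equal, or on a common cycle" on edges. An edge is *relevant* if it lies on a self-avoiding path of H between two vertices that contain terminals. Say that an edge g *sees* a point z if g is |g − z|/8-important.

**Lemma 2.** Consider configurations compatible with S.

(i) The connections among terminals depend only on the relevant edges. The update of e ∈ S depends only on the block of e. The relevant edges form a union of blocks.

(ii) A relevant edge sees its nearest terminal. Every edge in the block of e sees e.

*Proof.* The first two claims follow by considering self-avoiding paths. For the third, join a new vertex once to each vertex of H that contains a terminal. An old edge is relevant exactly when it shares a cycle with a new edge, and sharing a cycle is transitive.

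For (ii), let g lie on a path between two terminals. Open that path and close the rest of S. With g removed, its endpoints lie in distinct clusters, each containing a terminal. So g sees the nearest terminal. If g ≠ e shares a cycle with e, use the endpoints of e as terminals. ∎

A *chain of length n* is a sequence z₀,…,z_n such that, for j ≥ 1, z_j ∈ S_j and z_j sees z_{j−1} for S_{j−1} ∪ S_j.

Run the same sweeps from two initial configurations, and suppose the final connections among terminals differ. By Lemma 2, the runs differ after sweep 1 at a relevant edge z₁ ∈ S₁ of H(ω, S₀∪S₁). They then differ after sweep 2 at some z₂ ∈ S₂ in the block of z₁ in H(ω, S₁∪S₂), and so on. Thus **a disagreement forces a chain of length n from a terminal.**

Tracing ancestors in this way is familiar from perfect simulation [17]. The usual subcriticality condition is not available here, because Λ is arbitrary and links occur on all scales. The next lemma replaces it.

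### D. Extinction of chains

Put

$$Y_n=\max_z\mathbb P(\text{there is a chain of length }n\text{ from }z\mid\omega,S_0).$$

**Lemma 3.** Uniformly in the parameters, lim_{n→∞} limsup_{L→∞} E Y_n = 0. Moreover E Y_n² ≤ C_n Λⁿ.

*Proof.* Fix δ ≤ 1/2 and L ≥ 1/δ. Link j of a chain is *short* if |z_j − z_{j−1}| ≤ δL, and *long* otherwise. We show that short links are subcritical, and that long links are absent often enough for this to end every chain.

*Step 1: the weight of short links.* Define

$$D(S)=\varepsilon\max_z\#\{g:\ |g-z|\le\delta L,\ g\text{ sees }z\text{ for }S\}.$$

An edge that sees z from a distance in (ℓ/2, ℓ] is ℓ/16-important. By Lemma 1 with m = 0, the number of such edges in a square of side ℓ has k-th moment at most C_k μ(ℓ)^k. Cover the torus by O(L²/ℓ²) such squares and sum over dyadic ℓ. For k ≥ 4/κ,

$$\|D(S_0\cup S_1)\|_k\le C_k\,\varepsilon\sum_{\ell\le2\delta L}(L/\ell)^{2/k}\mu(\ell)\le C_k\Lambda\,\delta^{\kappa/2}. \tag{7}$$

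Let D_j = E[D(S_j∪S_{j+1}) | ω, S_j] and θ = E[D_j | ω]. Given ω, the D_j are independent and identically distributed.

*Step 2: contraction.* Let ℱ_j be generated by ω, S₀,…,S_j, and let Z_j be an ℱ_j-measurable set of points. Let Z_{j+h} be the set reached from Z_j by h short links. Importance of an edge is independent of its own softness, so

$$\mathbb E\big[|Z_{j+1}|\mid\mathcal F_j\big]\le|Z_j|\,D_j .$$

For V_j = (|Z_j|D_j)^{1/2}, the Cauchy–Schwarz inequality gives E[V_{j+1} | ℱ_j] ≤ θ^{1/2}V_j. Also P(Z_{j+1} ≠ ∅ | ℱ_j) ≤ min(1, V_j²) ≤ V_j. Hence, for h ≥ 1,

$$\mathbb P(Z_{j+h}\ne\emptyset\mid\mathcal F_j)\le\theta^{(h-1)/2}(|Z_j|D_j)^{1/2}. \tag{8}$$

For δ = 1/2 all links are short, so Y_n² ≤ θ^{n−1}D₀. By (7), E Y_n² ≤ Eθⁿ ≤ C_nΛⁿ. This is the second claim.

*Step 3: long links.* Take δ small. By (7), P(θ > 1/4) ≤ Cδ^{κ/2}. Fix ω with θ ≤ 1/4, and write P_ω for the conditional law.

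Let T_j be the set of edges of S_j that are δL/8-important for S_{j−1}∪S_j. A long j-th link ends in T_j. Cover the torus by N = N(δ) boxes of radius δL. The expected number of edges of T_j in each box is at most θ.

Let G(j,h) be the event that no sequence of h short links starts from T_j, with G(j,0) = {T_j = ∅}. These events are decreasing in the soft sets. Harris's inequality over the N boxes gives P_ω(G(j,0)) ≥ (3/4)^N. Combining this with (8) and Cauchy–Schwarz,

$$\mathbb P_\omega(G(j,h))\ge\gamma_h:=\max\{(3/4)^N,\ 1-\sqrt N\,2^{-h}\}.$$

Put h₀ = ⌈√n⌉ and, for h₀ ≤ i ≤ n,

$$\mathcal C_i=\bigcap_{0\le h<h_0}G(i-h,h).$$

By Harris's inequality, P_ω(𝒞_i) ≥ γ := ∏_{h≥0} γ_h > 0. The event 𝒞_i depends only on S_{i−h₀},…,S_i. So at least ⌊n/(h₀+1)⌋ of these events are independent.

*Step 4: conclusion.* Suppose some 𝒞_i holds. In any chain of length n the links i−h₀+1,…,i are then short, since a last long link with number i−h would violate G(i−h,h). Suppose also that G(j,h₀) holds for all 1 ≤ j ≤ n. Then this run of short links cannot follow a long link, so the first h₀ links of the chain are short.

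Given ω and S₀, Eq. (8) bounds the probability of h₀ initial short links by θ^{(h₀−1)/2}D₀^{1/2}, whatever the starting point. The other events do not involve the starting point. Therefore

$$\mathbb EY_n\le C\delta^{\kappa/2}+(1+n\sqrt N)\,2^{-h_0}+(1-\gamma)^{\lfloor n/(h_0+1)\rfloor}.$$

Let n → ∞ and then δ → 0. ∎

## IV. Result and Analysis

### A. Proof of Theorem 1

*Step 1: finitely many sweeps suffice.* In (1), replace the equilibrium configuration of each replica by the result of sweeps n,…,0 started from ω. Use independent sweeps for different replicas, and call the resulting quantity Ψ^f_{L,n}. Compare each run with the same sweeps started from equilibrium.

Either system contributes only if every terminal is joined to another in the union of ω and the sets S₀ of all replicas. Let W be the number of such m-tuples divided by (L²π₁(L))^m. Lemma 1 with k = 0 and Eq. (6), both for 2m terminals, give E W² ≤ C.

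Given ω and the sets S₀, a disagreement in one replica has probability at most m times its Y_n. By Cauchy–Schwarz,

$$|\Psi^f_L-\Psi^f_{L,n}|\le C\|Y_n\|_2. \tag{9}$$

Since Y_n ≤ 1, Lemma 3 reduces the theorem to uniform convergence at fixed n.

*Step 2: expansion about critical percolation.* Generate ω from a critical configuration ω⁰. Each edge is redrawn with probability ε, and a redrawn edge is open with probability 1/2 + w/Λ.

Call an edge *exceptional* if it is redrawn or is soft in some sweep of some replica. The exceptional edges form a Bernoulli set independent of ω⁰, of density

$$\varepsilon'=1-(1-\varepsilon)^{1+(n+1)|\mathcal P|}.$$

Given ω⁰ and the exceptional set B, let Φ(B) be the probability that all replicas satisfy their parity conditions. Inclusion–exclusion gives

$$\mathbb E\,\Phi=\sum_A\varepsilon'^{\,|A|}\;\mathbb E\sum_{B\subset A}(-1)^{|A\setminus B|}\Phi(B). \tag{10}$$

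For B ⊂ A the whole dynamics takes place on the multigraph H = H(ω⁰,A). We regard H up to isomorphism, with the terminals marked and unmarked isolated vertices discarded. After averaging over ω⁰ on A, the inner sum is a number c_L(H) with |c_L(H)| ≤ 2^{|A|}.

Call H *essential* if all its edges are relevant and every terminal is connected in H to another terminal. If H has an irrelevant edge, the terms cancel in pairs by Lemma 2(i). If a terminal is alone in its component, all terms vanish. Hence

$$\Psi^f_{L,n}=\sum_{k\ge0}(\varepsilon'\mu(L))^k\sum_{H\text{ essential, }k\text{ edges}}c_L(H)\,I_L(H), \tag{11}$$

$$I_L(H)=\frac{1}{(L^2\pi_1(L))^m\,\mu(L)^k}\sum_{X,A}f(X/L)\,\mathbb P\big(H(\omega^0,A)=H\big).$$

By Lemma 2(ii), an essential pattern implies ℰ(X,A) for ω⁰, with S = ∅ and ℓ = L. Lemma 1 and (6) give

$$\sum_{H\text{ essential, }k\text{ edges}}|I_L(H)|\le C^{k+1}(k!)^{-\kappa/2}. \tag{12}$$

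So the series (11) converges absolutely, uniformly in L and in the parameters.

There are finitely many H for each k, and ε′μ(L) converges. The number c_L(H) describes finitely many updates on a fixed graph. It is a smooth function of ε, u/Λ, v/Λ and w/Λ, up to and including ε = 0. It therefore converges uniformly to a continuous limit. It remains to prove that I_L(H) converges.

*Step 3: convergence of the amplitudes.* We use the ratio-limit method of Refs. [10,18]. By Lemma 1 and (6), configurations with two points within δL contribute an amount that vanishes with δ. For the others, (5) shows that

$$\frac{\mathbb P(H(\omega^0,A)=H)}{\pi_1(L)^m\pi_4(L)^k} \tag{13}$$

is bounded. By dominated convergence it suffices to show that (13) converges when the rescaled points tend to distinct positions, with the orientations of the edges fixed.

Surround the points by disjoint boxes of radius R = δL. An essential pattern implies the appropriate arm event in each box. Given these events, the pattern is a function of the traces and of the exterior configuration. A terminal is represented by the one marked class of its trace, and an edge by the two marked classes.

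Now replace each point by a hole of radius r = δ′L. Let 𝒜_j(r,R) be the j-arm event. Let ℬ be the event that the new traces have the correct numbers of marked classes and produce H. By (P3),

$$\frac{\mathbb P(H(\omega^0,A)=H)}{\pi_1(R)^m\pi_4(R)^k}=\frac{\mathbb P(\mathcal B)}{\mathbb P(\mathcal A_1(r,R))^m\,\mathbb P(\mathcal A_4(r,R))^k}+O\big((\delta'/\delta)^c\big). \tag{14}$$

Divide the boundaries of the holes into short arcs. The half-plane three-arm exponent equals 2 [12], so two distinct clusters of any fixed macroscopic size are unlikely to touch the same or nearby arcs. Up to arbitrarily small probability, ℬ and 𝒜_j are thus determined by finitely many connections between arcs, inside the annuli or in the complement of the holes.

By (P4) the fraction on the right of (14) converges, and its denominator stays positive by (P1). Letting δ′ → 0 shows that the left side converges.

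The same argument with a single hole shows that π_j(δL)/π_j(L) has a finite positive limit. Hence (13) converges. This proves the convergence of Ψ_L^f.

*Step 4: the denominators.* The ratios ξ_L/L and U_L converge once we show that E⟨|M(k)|²⟩ ≥ cL⁴π₁(L)² for k = 0 and k = k₁. This average equals E Σ_C |Σ_{x∈C} e^{ik·x}|², where C runs over the clusters.

After one sweep the equilibrium configuration lies between ω∖S₀ and ω∪S₀. Take concentric boxes of sides L/16 and L/8. By (P2), with probability at least c the configuration ω∪S₀ has a closed dual circuit between them. Independently, any two points in the central half of the smaller box are connected inside it by ω∖S₀ with probability at least cπ₁(L)². On a cluster enclosed by the circuit the phases differ by at most π/4. The lower bound follows. ∎

Step 3 also shows that π₁ and π₄ are regularly varying. Their indices are the SLE₆ values −5/48 and −5/4 [19].

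### B. Proof of Theorem 2

*Uniform Taylor expansion.* Fix a direction in (u,v,w) and take Λ = 2λ and n = 6. By (9) and Lemma 3, Ψ^f_L − Ψ^f_{L,6} = O(λ³). By (12) the terms of (11) with k ≥ 3 are also O(λ³).

Each remaining term is λ^k I_L(H) times a smooth function of ε = 2λ/μ(L). Thus Ψ_L^f equals a quadratic polynomial in λ with convergent coefficients, plus O(λ³) uniformly in L and in the direction. This polynomial must be the Taylor polynomial of Ψ_L^f. We may therefore compute it at fixed L and then pass to the limit.

*(a)* Put τ_e = tanh K_e and g(τ) = ⟨σ_xσ_{x′}⟩. Let h(τ) be the probability that x and x′ are connected in independent percolation with edge probabilities τ_e. Since h is multilinear, E h is the connection probability at density

$$\mathbb E\tau_e=\frac12+\frac{y}{\mu(L)}+O\Big(\frac{\lambda^2}{\mu(L)^2}\Big).$$

In the limit, h contributes the Taylor polynomial Ψ₀ + Ψ₁y + Ψ₂y² of Ψ(0,0,y).

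Suppose all τ_e except at most two lie in {0,1}. Contract the edges with τ_e = 1 and delete those with τ_e = 0. If the relevant edges form a path or are absent, then g = h. The only other possibility is two parallel edges e, e′ joining the clusters of x and x′. In that case

$$g-h=\frac{\tau_e+\tau_{e'}}{1+\tau_e\tau_{e'}}-(\tau_e+\tau_{e'}-\tau_e\tau_{e'})=\frac{\tau_e\tau_{e'}(1-\tau_e)(1-\tau_{e'})}{1+\tau_e\tau_{e'}}. \tag{15}$$

To second order about τ = ω, the difference g − h is therefore the sum of (15) over such pairs.

A weak edge has τ = v/μ(L). A strong edge has 1 − τ = 2u/μ(L) to leading order. In units of μ(L)^{−2}, Eq. (15) equals v² for two weak edges, 2uv for either mixed case, and 2u² for two strong edges. Each of the four cases has probability 1/4 at this order.

This gives (2) with Γ = ¼ lim I_L(H₂), where f = 1 and H₂ consists of two parallel edges joining the terminals. Russo's formula gives Ψ₁ = lim I_L(H₁), where H₁ has a single such edge. We already know that Ψ₀ > 0.

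For positivity of Ψ₁ and Γ, place x, x′ and k = 1 or 2 edges in small, well separated macroscopic boxes. Extend the dual arms of the edges into a circuit that surrounds x but not x′ and is closed except at those edges. Join their inner open arms to x and their outer open arms to x′. By (P1) this has probability at least cπ₁(L)²π₄(L)^k, and it produces H_k. Hence Ψ₁, Γ > 0.

*(b)* Write F_ρ(λ)/F_ρ(0) = 1 − a₁λ + a₂λ² + O(λ³). By (2), a₁ = (1 − ρ/2)Ψ₁/Ψ₀ > 0, and

$$\frac{a_2}{a_1^2}=\frac{\Psi_0\Psi_2}{\Psi_1^2}+\frac{4\Psi_0\Gamma}{\Psi_1^2}\cdot\frac{2+4\rho+\rho^2}{(2-\rho)^2}. \tag{16}$$

The left side is unchanged by metric factors. The right side is strictly increasing on [0,2).

*(c)* On the self-dual line y = −λ/2. Apply the expansion with f the indicator of distance at most δ. The numerator of R_δ is then Ψ₀^δ − ½Ψ₁^δ λ + O(λ²), where Ψ₁^δ counts pivotal edges. It suffices to show that Ψ₁^δ/Ψ₀^δ → 0 as δ → 0.

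Let d = |x − x′| ≥ 1 be much smaller than L, and put ℓ = (dL)^{1/2}. At p = 1/2, P(x ↔ x′) ≥ cπ₁(d)². By Lemma 1, the expected number of pivotal edges in the square of side ℓ about x is at most Cπ₁(d)²μ(ℓ).

A pivotal edge e outside this square forces three independent things:

- arms from x and x′ to distance d/3;
- four arms about x between radii 2d and ℓ/8;
- |e − x|/16-importance of e.

By (P1) these edges contribute at most Cπ₁(d)²(d/ℓ)^c μ(L). Dividing both contributions by μ(L) and summing over pairs gives Ψ₁^δ ≤ Cδ^{c′}Ψ₀^δ with c′ > 0. ∎

### C. Proof of the Corollary

For L = ⌊sL_*⌋, regular variation gives u → s^{3/4} and v → ρs^{3/4}. By Theorem 1, ξ_L/L converges and

$$\frac{\chi_L}{L_*^2\pi_1(L_*)^2}\longrightarrow s^{43/24}F_\rho(s^{3/4}). \tag{17}$$

The heat-bath probabilities place the averaged random-cluster measure between two independent percolations [9], with densities

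$$\tfrac12+\tfrac12(\rho-2+o(1))e^{-2K}\qquad\text{and}\qquad\tfrac12+\tfrac12(2\rho-1+o(1))e^{-2K}.$$

For ρ < 1/2 both are subcritical, with characteristic length of order L_*. By Kesten's estimates [12], the sums

$$\Sigma_j=\sum_x\|x\|_2^{\,j}\;\mathbb E\langle\sigma_0\sigma_x\rangle,\qquad j=0,2,$$

are of order L_*^{2+j}π₁(L_*)² in infinite volume.

To compare with the torus, use the standard monotone coupling of the free and wired measures in the box of radius L/4. It makes them agree off the boundary cluster. For x in this box, the torus and infinite volume correlations thus differ by at most the probability that both 0 and x reach the boundary in the upper percolation. For other x, both are bounded by connection probabilities of that percolation.

Connections decay exponentially beyond the characteristic length, uniformly near criticality [12]. The two values of Σ_j therefore differ by at most Ce^{−cs}L_*^{2+j}π₁(L_*)² for large s. The normalized torus sums converge by Theorem 1. Letting s → ∞ shows that χ_∞ = Σ₀ and ξ_∞² = Σ₂/(4Σ₀) have finite positive limits after normalization.

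The limit of ξ_L/L is positive, since pairs at macroscopic distance carry a positive fraction of χ_L by (P2). A point of the limit curve thus determines both L/ξ_∞ and χ_L/χ_∞. By (17), equality of two curves would give F_{ρ′}(λ) ≡ A F_ρ(Bλ). Theorem 2(b) excludes this unless ρ = ρ′. ∎

## V. Conclusion and Discussion

We have shown that FSS holds in the strong disorder limit, and that the form of the FSS function changes with the disorder. These are the two qualitative findings of Ref. [1]. The theorems also identify the parameter responsible, ρ = e^{2β} tanh βJ′, and Eq. (16) gives an explicit invariant that measures it. Since ρ involves β, data taken at one small J′ and different temperatures should not be expected to collapse exactly.

The steep growth of ξ reported in Ref. [1] also has a counterpart here. Fix 0 < t < 1/2 and let J′ → 0. Then β_c → ∞ and ρ ≤ e^{−2β_c t} → 0. The Corollary gives

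$$\frac{\xi_\infty(t)}{\xi_\infty(2t)}=\exp\big[(\tfrac83+o(1))\,\beta_ct\big]\longrightarrow\infty .$$

For the form t^{−1}(1 + C|ln t|)^{1/2}, the same ratio is bounded uniformly in C ≥ 0. So that form cannot hold on a range of t independent of J′, whatever amplitudes are chosen.

None of this implies continuously varying exponents. At fixed couplings u grows like L^{3/4}, so the family constructed here describes a crossover away from percolation on the scale L_*. Disorder-dependent scaling functions and large effective exponents occur in this crossover whatever happens as t → 0 at fixed J′. They cannot by themselves decide between the two scenarios.

That final limit is not determined here. Nor have we proved that Binder's ratio is monotone along the self-dual line. Theorems 1 and 2 cover 1/2 ≤ ρ < 1, where most runs of Ref. [1] lie, but the convergence of the infinite volume normalizations in that range is left open.
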